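# A proof of the Bern–Dixon–Perelstein–Rozowsky formula for one-loop all-plus graviton amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1998 Bern, Dixon, Perelstein and Rozowsky conjectured a closed formula for the one-loop amplitude of $n$ positive-helicity gravitons and verified it for $n\le 6$. We prove it for all $n$, starting from the Feynman rules. Diagonalising the Dunajski–Mason recursion operator of the heavenly equation reduces the loop integral to integrals of polynomials over triangles. The comparison with the conjectured formula rests on an identity for half-soft functions, which we obtain from the residue theorem for a Wess–Zumino functional.

## 1. Introduction

Let $p_i=\lambda_i\tilde\lambda_i$, $1\le i\le n$, be null momenta with sum zero, with $(p_i+p_j)^2=\langle ij\rangle[ji]$. Put $p_M=\sum_{j\in M}p_j$ and $\langle a|p_M|b]=\sum_{j\in M}\langle aj\rangle[jb]$. The half-soft function of [1, 2], in its tree form [3, (4.1)], is

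$$h(a,M,b)=\sum_{T}\ \prod_{ij\in T}\frac{[ij]}{\langle ij\rangle}\ \prod_{j\in M}\big(\langle aj\rangle\langle jb\rangle\big)^{\deg_T j-2},$$

where $T$ runs over the trees with vertex set $M$.

Let $\mathcal M_n$ be the one-loop $n$-point amplitude of self-dual gravity, defined by the Chalmers–Siegel Feynman rules [4] recalled in §2. These are the only loop amplitudes of that theory. They are known to equal the one-loop all-plus amplitudes of Einstein gravity [5, §§3, 5].

**Theorem 1.** For every $n\ge4$ and generic real momenta,

$$\mathcal M_n=-\frac{i}{960\,(4\pi)^2}\Big(-\frac\kappa2\Big)^n\sum_{a<b}\ \sum_{\{M,N\}}h(a,M,b)\,h(b,N,a)\,\mathrm{tr}^3[p_a\,p_M\,p_b\,p_N].\tag{1}$$

Here $\{M,N\}$ runs over unordered partitions of the other $n-2$ legs into two nonempty sets, and tr is the Dirac trace.

**Previous results.** Formula (1) is the conjecture of Bern, Dixon, Perelstein and Rozowsky (BDPR) [1, (16)]. They verified it for $n\le6$ and checked its soft and real collinear limits for all $n$ [1, 2]. The cases $n=5,6$ were recovered by on-shell recursion in [6]. Mahlon proved the Yang–Mills analogue using doubly off-shell currents [7]. BDPR constructed the corresponding gravitational currents but could not simplify the resulting amplitudes for general $n$. Miller [5, §11.2] has derived a different all-$n$ expression from such currents. He records that, as of August 2026, no proof of (1) exists [5, §13].

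**What is new.** Theorem 1 settles all the remaining cases $n\ge7$. We do not assume rationality, factorisation or any behaviour at infinity.

The main obstacle is that the right side of (1) contains a term proportional to $[12]^3/\langle12\rangle$. This term vanishes in a real collinear limit, so that check does not test it, but the amplitude has no such term. We prove that its coefficient is zero.

**Theorem 2.** Let $p_P$ and $p_j$, $j\in I$, be null momenta with sum zero and pairwise independent $\lambda$'s. Then

$$\sum_{b\in I}\ \sum_{\{M,N\}}h(P,M,b)\,h(P,N,b)\,\langle Pb\rangle^2\,\langle P|p_M|b]^3\,\langle b|p_M|P]=0,$$

where $\{M,N\}$ runs over unordered partitions of $I\setminus\{b\}$ into two nonempty sets.

**Method.** Dunajski and Mason [8] identify linearised solutions of the heavenly equation with solutions of the background wave equation. They construct a recursion operator on this space and show that on twistor data it acts as multiplication by the spectral parameter. We use this twice. It gives an exact formula for the propagator in the loop (§3), a gravitational version of Mahlon's current. It also removes the unwanted terms from the collinear residues (§5). Sections 6 and 7 compute the residues of (1), and §8 shows that the residues determine the answer.

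## 2. Conventions and the amplitude

For pairs of numbers or operators, write $k\wedge l=k^{(1)}l^{(2)}-k^{(2)}l^{(1)}$. A momentum is a pair $(k,l)\in\mathbb C^2\oplus\mathbb C^2$, with square $k\wedge l$. Normalise $\lambda_i=(1,z_i)$ and $\tilde\lambda_i=k_i$, so that

$$p_i=(k_i,z_ik_i),\qquad \langle ij\rangle=z_{ij}:=z_i-z_j,\qquad [ij]=k_i\wedge k_j .$$

Put $k_S=\sum_{i\in S}k_i$. Let $\mathcal K_n$ be the set of $(k_i,z_i)_{i\le n}$ with distinct $z_i$ and $\sum k_i=\sum z_ik_i=0$. It is a vector bundle over the space of distinct $z_i$, hence irreducible.

**Tree sums.** Define

$$t(S)=\sum_{T\text{ tree on }S}\ \prod_{ij\in T}\frac{[ij]}{z_{ij}} .$$

Let $t(S;q,z)$ be the same sum with one extra vertex carrying the data $(q,z)$, so $t(\emptyset;q,z)=1$. Write $\mathrm{Res}_{ij}f=(z_{ij}f)|_{z_i=z_j}$. Contracting the edge $ij$ gives

$$\mathrm{Res}_{ij}\,t(S)=[ij]\;t(S/ij),\tag{2}$$

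where in $S/ij$ the vertices $i,j$ are merged into one with data $(k_i+k_j,z_i)$.

**Operators.** For $\ell=(q,l)$ let $e^\ell=\exp(q\cdot u+l\cdot w)$, where $u,w\in\mathbb C^2$. Put

$$D=\partial/\partial u,\quad \partial=\partial/\partial w,\quad \Box_0=D\wedge\partial,\quad \{f,g\}=Df\wedge Dg,\quad X_f=\{f,\cdot\}.$$

As in the perturbiner method [9], take commuting parameters with $\tau_i^2=0$. Set $e_i=\tau_ie^{p_i}$, $e_S=\prod_{i\in S}e_i$ and $X_i=X_{e_i}$.

All our operators have the form $Oe^\ell=\sum_S O_S(\ell)\,e_S\,e^\ell$, with rational *symbols* $O_S$. Identities between operators are identities between these rational functions. For example, $X_i$ has symbol $k_i\wedge q$.

Define

$$\Theta=\sum_{S\neq\emptyset}t(S)e_S,\qquad \nabla=\partial-[D,X_\Theta],\qquad \Box=D\wedge\nabla=\Box_0+V .$$

Since $D\wedge D=0$,

$$V=D\wedge X_\Theta D,\qquad V_S(q)=t(S)\,(k_S\wedge q)^2 .\tag{3}$$

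**Feynman rules.** The Chalmers–Siegel Lagrangian is a Lagrange multiplier times the left side of the second heavenly equation

$$\Box_0\Theta+\{D_1\Theta,D_2\Theta\}=0.\tag{4}$$

The oriented propagator is $i/p^2$ and the cubic vertex is $i(k\wedge k')^2$. In our normalisation each external leg carries a factor $-\kappa/2$.

A one-loop graph is an oriented ring with trees attached. The sum of the attached trees with leaf set $S$ is $t(S)$, because $\Theta$ solves (4). This known fact [2, 5] is reproved in Lemma 3.

In $4-2\epsilon$ dimensions the ring denominators are $\ell^2-\omega$, where

$$\omega=\mu^2+\nu,\qquad \nu=-i\delta,$$

and $\mu$ is the extra-dimensional part of the loop momentum. Put

$$G_0=(\Box_0-\omega)^{-1},\qquad G=(\Box-\omega)^{-1}=\sum_{m\geq0}(-G_0V)^mG_0 .$$

The sum is finite because the $\tau_i$ are nilpotent. Exactly one attached tree contains leg $n$, so the sum of all graphs is

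$$\mathcal M_n=-\Big(-\frac\kappa2\Big)^n\lim_{\epsilon\uparrow0}\ \lim_{\delta\downarrow0}\int\frac{d^{4}\ell\,d^{-2\epsilon}\mu}{(2\pi)^{4-2\epsilon}}\ \sum_{N\ni n}V_N(q)\,G_{N^c}(\ell).\tag{5}$$

Formally (5) includes the tadpole and the bubbles on external legs. They vanish by (3) and formula (11) below. The existence of the limits is part of the proof.

## 3. The recursion operator and the propagator

The recursion operator of [8] is defined by $D(R\phi)=\nabla\phi$. Put

$$L(z)=\nabla-zD,\qquad L_0(z)=\partial-zD .$$

The eigenvalue equation $R\phi=z\phi$ is $L(z)\phi=0$. Let $H(z)$ be the operator with symbols $t(S;q,z)$, and let $H_i$ be the value at $z=z_i$ of $H|_{\tau_i=0}$. The next lemma shows that $H$ carries flat eigenfunctions of $R$ to curved ones.

**Lemma 3.** The inverse $H(z)^{-1}$ has symbols $t(S;-q-k_S,z)$, and

$$H=1+\sum_i\frac{H_iX_i}{z_i-z},\qquad H^{-1}=1-\sum_i\frac{X_iH_i^{-1}}{z_i-z},\tag{6}$$

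$$L(z)H(z)=H(z)L_0(z).\tag{7}$$

For any operator $Z$ independent of $z$ and of the $\tau_i$,

$$\sum_iH_i[X_i,Z]H_i^{-1}=[X_\Theta,Z].\tag{8}$$

Moreover $L(z)\wedge L(z)=0$, and $\Theta$ solves (4).

*Proof.* As $z\to\infty$, the leading trees are those in which the extra vertex is a leaf. Hence

$$H=1-X_\Theta/z+O(z^{-2}).\tag{9}$$

The poles of $H$ are simple and are given by (2). This proves the first formula in (6).

Only terms containing $\tau_i$ are singular at $z_i$, and $\tau_i^2=0$. So the principal part of $H^{-1}$ there is $-H_i^{-1}(H_iX_i)H_i^{-1}/(z_i-z)$, which proves the second formula in (6). That formula determines the symbols of $H^{-1}$ by induction on $|S|$. By (2), the functions $t(S;-q-k_S,z)$ obey the same recursion.

Likewise, if $Z(z)$ is polynomial in $z$, the principal part of $HZH^{-1}$ at $z_i$ is

$$H_i[X_i,Z(z_i)]H_i^{-1}/(z_i-z).$$

For constant $Z$, comparing the coefficients of $1/z$ at infinity gives (8).

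For $Z=L_0(z)$ the principal parts vanish, since $[L_0(z),X_i]=(z_i-z)k_iX_i$. So $HL_0H^{-1}$ is polynomial in $z$. By (9) it equals $\partial-zD+[X_\Theta,D]=L(z)$, which is (7).

Conjugating $L_0\wedge L_0=0$ gives $L\wedge L=0$. In particular $0=\nabla\wedge\nabla=X_f$, where $f$ is the left side of (4). The coefficient of $e_S$ in $f$ therefore vanishes when $k_S\ne0$, and so always, by continuity. ∎

**Proposition 4.** Put $C_i=k_i\wedge D$ and $Y_i=G_0X_iG_0$. Then

$$G=G_0-\sum_iH_iC_iY_iH_i^{-1}+\omega\,GE,\qquad E=\sum_i[C_i,H_i]\,Y_iH_i^{-1}.\tag{10}$$

*Proof.* Let $\ell=(q,l)$, $q'=q+k_i$ and $r=l-z_iq$. The two denominators of $Y_i$ are $d=q\wedge r-\omega$ and $d'=q'\wedge r-\omega$. The Schouten identity gives

$$r\,(k_i\wedge q)=q\,d'-q'd-\omega k_i .$$

In operator form this says $L_0(z_i)C_iY_i=[X_i,DG_0]-\omega k_iY_i$.

Now $\Box=D\wedge L(z_i)$, and (7) gives $L(z_i)H_i=H_iL_0(z_i)$ modulo $\tau_i$. Since $Y_i$ contains the factor $\tau_i$,

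$$(\Box-\omega)H_iC_iY_iH_i^{-1}=D\wedge H_i[X_i,DG_0]H_i^{-1}+\omega[C_i,H_i]Y_iH_i^{-1}.$$

By (8) and (3), the sum over $i$ of the first term is $D\wedge[X_\Theta,DG_0]=VG_0$. Also $(\Box-\omega)G_0=1+VG_0$. Therefore

$$(\Box-\omega)\Big(G_0-\sum_iH_iC_iY_iH_i^{-1}\Big)=1-\omega E .$$

Multiply on the left by $G$. ∎

## 4. The loop integral

Let $y_1,\dots,y_m$ be real momenta, with first components $\hat y_a\in\mathbb C^2$. Let $\psi(q)$ be a polynomial and $j\in\{0,1\}$. Feynman parametrisation gives

$$\int\frac{d^{4}\ell\,d^{-2\epsilon}\mu}{(2\pi)^{4-2\epsilon}}\frac{\mu^{2j}\,\psi(q)}{\prod_a\big((\ell-y_a)^2-\omega\big)}=\frac{i(-1)^m(-\epsilon)^j\,\Gamma(s)}{(4\pi)^{2-\epsilon}}\int_\Delta\frac{\psi(\sum x_a\hat y_a)}{(F+\nu)^{s}}\,dx.\tag{11}$$

Here $s=m-2-j+\epsilon$, the simplex $\Delta=\{x_a\ge0,\ \sum x_a=1\}$ has measure $dx_1\cdots dx_{m-1}$, and

$$F=-\sum_{a<b}x_ax_b(y_a-y_b)^2 .$$

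There are no terms from tensor contractions, because the quadratic form $q\wedge l$ pairs $q$ only with $l$.

As usual, this integral is linear and depends only on the integrand as a rational function. Indeed, for large positive $\nu$ and large $\mathrm{Re}\,\epsilon$, it is an analytically continued Mellin transform in $\mu^2$ followed by a convergent Euclidean integral. It is then continued in $\nu$ and $\epsilon$. We may therefore substitute (10) into (5).

Call $(y_1,\dots,y_m)$ a *polygon* if its cyclic differences are the total momenta of the blocks of a partition of the legs into $m$ nonempty sets. Deleting a vertex of a polygon gives a polygon. We call the kinematics *generic* if:

- **(G1)** $p_S^2\ne0$ for $2\le|S|\le n-2$;
- **(G2)** $\det\big((y_a-y_b)^2\big)\ne0$ for every polygon with four or five vertices.

These conditions exclude a proper subvariety of $\mathcal K_n$. To see this for (G2), keep one nonzero momentum in each block. The determinants become $(s_{12}s_{23})^2$ and $2s_{12}s_{23}s_{34}s_{45}s_{51}$, where $s_{ij}=(p_i+p_j)^2$.

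**Lemma 5.** For generic kinematics and a polygon with $m\ge3$,

$$\lim_{\epsilon\uparrow0}\lim_{\delta\downarrow0}\int\frac{d^{4}\ell\,d^{-2\epsilon}\mu}{(2\pi)^{4-2\epsilon}}\frac{\omega\,\psi(q)}{\prod_a\big((\ell-y_a)^2-\omega\big)}=\begin{cases}\dfrac{i}{(4\pi)^2}\displaystyle\int_\Delta\psi\Big(\sum x_a\hat y_a\Big)dx,&m=3,\\[2mm]0,&m\ge4.\end{cases}$$

*Proof.* Consider a face of $\Delta$ with at least four vertices. We claim that on its complex affine hull, $F$ has no critical point with $F=0$.

At such a point, $\sum_b(y_a-y_b)^2x_b=0$ for every vertex $a$ of the face. With four vertices this contradicts (G2). In general it gives $(y_a-\bar y)^2=0$, where $\bar y=\sum x_by_b$. Hence $(y_a-y_b)^2=-2(y_a-\bar y)\cdot(y_b-\bar y)$. Five vectors in four dimensions have zero Gram determinant, which again contradicts (G2). This proves the claim.

Since $F$ has degree at most two, its critical set is empty or is an affine subspace on which $F$ is a nonzero constant. In either case $1=\rho F+\xi(F)$ for some constant $\rho$ and polynomial vector field $\xi$ along the face. For any constant $c$ it follows that

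$$(1+\rho\nu)(F+\nu)^{-s}=\rho\,(F+\nu)^{1-s}+\xi\Big(\frac{(F+\nu)^{1-s}-c}{1-s}\Big).$$

Integration by parts thus lowers $s$ by one, keeps the numerators polynomial, and removes at most one vertex. This is the Bernstein–Tkachov reduction [10]. Starting from $\Delta$, it can be applied $m-3$ times.

Take $-\frac12<\epsilon<0$ and split $\omega=\nu+\mu^2$ in the numerator.

*The $\nu$ term.* Here $s=m-2+\epsilon$. After $m-3$ reductions with $c=0$, the exponent is $1+\epsilon$. Since $F$ is real, $|\nu(F+\nu)^{-1-\epsilon}|\le\delta^{-\epsilon}$, which tends to zero with $\delta$.

*The $\mu^2$ term.* Here $s=m-3+\epsilon$. By (G1), $F$ is not identically zero on any face with at least three vertices. For $m=3$, the stated value follows from $-\epsilon\Gamma(\epsilon)\to-1$ and dominated convergence.

For $m\ge4$, reduce $m-3$ times, taking $c=1$ in the last step and $c=0$ before it. We obtain integrals of polynomials times $(F+\nu)^{-\epsilon}$ or $((F+\nu)^{-\epsilon}-1)/\epsilon$. Their coefficients are bounded, and the faces have at least three vertices. After $\delta\to0$ the integrands are $O(1+|\log|F||)$ uniformly in $\epsilon$, and this bound is integrable. The prefactor $\epsilon$ in (11) makes the limit zero. ∎

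For points of $\mathbb C^2$, define the oriented triangle integral

$$\int_{[v_0,v_1,v_2]}\psi\,d^2q=(v_1-v_0)\wedge(v_2-v_0)\int_\Delta\psi(x_0v_0+x_1v_1+x_2v_2)\,dx .$$

**Proposition 6.** For generic kinematics, $\mathcal M_n=\dfrac{i}{(4\pi)^2}\Big(-\dfrac\kappa2\Big)^n\mathcal T_n$, where

$$\mathcal T_n=\sum\int_{[k_N,\,-k_B-k_i,\,-k_B]}t(A;q+k_B+k_i,z_i)\,\big(k_i\wedge(q+k_B)\big)\,t(B;-q-k_B,z_i)\,V_N(q)\,d^2q.\tag{12}$$

The sum is over decompositions $\{1,\dots,n\}=A\sqcup\{i\}\sqcup B\sqcup N$ with $n\in N$. The sets $A$ and $B$ may be empty.

*Proof.* Substitute (10) into (5). The term $G_0$ contributes only when $N$ contains all legs, and then $V_N=0$.

Each term $H_iC_iY_iH_i^{-1}$ has two denominators, separated by the null momentum $p_i$. So $F=0$, and (11) is proportional to $\nu^{-\epsilon}$, which tends to zero.

In $\omega GE$, expand $G$ in powers of $V$. The commutator $[C_i,H_i]$ has symbols $(k_i\wedge k_A)(H_i)_A$, which vanish for $A=\emptyset$. Hence the denominators of every term form a polygon, and its numerator is $\omega$ times a polynomial in $q$. By Lemma 5, only $\omega G_0E$ survives.

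Its triangle has vertices $v_0=k_N$, $v_1=-k_B-k_i$ and $v_2=-k_B$. The first three factors in (12) are the symbol of $H_iX_iH_i^{-1}$, with the legs of $A$ in $H_i$ and those of $B$ in $H_i^{-1}$. The remaining factor, including the sign in (5), is $-k_i\wedge k_A=(v_1-v_0)\wedge(v_2-v_0)$. ∎

Momentum conservation gives $\mathrm{tr}[p_ap_Mp_bp_N]=-2Q(a,M,b)$, where

$$Q(a,M,b)=\langle a|p_M|b]\langle b|p_M|a]=Q(a,N,b).$$

So Theorem 1 reduces to the algebraic identity $\mathcal T_n=\mathcal B_n$ on $\mathcal K_n$, where

$$\mathcal B_n=\frac1{120}\sum_{a<b}\sum_{\{M,N\}}h(a,M,b)\,h(a,N,b)\,Q(a,M,b)^3 .$$

Both sides are polynomial in the $k_i$. Both are invariant under a common translation of the $z_i$ and homogeneous of degree $2-n$ in them.

On the locus of momentum conservation, their only denominators are the $z_{ij}$, each occurring at most once in a term. For $\mathcal T_n$, this holds because the trees in (12) have distinct edges. For $\mathcal B_n$, the only possible exception is a singleton $M=\{j\}$ or $N=\{j\}$, and there $Q^3$ contains the factor $(z_{aj}z_{bj})^3$.

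## 5. Residues of the amplitude

Residues are taken at points where momentum is conserved and exactly one pair of the $z$'s coincides. In $\mathcal T_{n-1}$ and $\mathcal B_{n-1}$ that pair is merged into one leg $P$.

**Proposition 7.** For $n\ge5$, $\mathrm{Res}_{ij}\mathcal T_n=[ij]\,\mathcal T_{n-1}$.

*Proof.* The variable $z_n$ occurs only in $t(N)$. So for a pair containing $n$ the claim follows from (2), with $P$ as the new distinguished leg.

Otherwise we may take the pair to be $1,2$. By (2), the terms of (12) with $i\notin\{1,2\}$ give $[12]$ times the terms of $\mathcal T_{n-1}$ with $i\ne P$.

For the other terms, fix $N$ and the sets $A',B'$ obtained from $A,B$ by deleting $1$ and $2$. Let $K=H(z_1)|_{\tau_1=\tau_2=0}$. Use the integration variable $q'=q+k_{B'}$, and put $v=k_N+k_{B'}$. By (6), each residue is the integral of $V_N$ times the symbol of $KWK^{-1}$, as follows.

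| Term | $W$ | Triangle in $q'$ |
|---|---|---|
| $i=1,\ 2\in B$ | $X_1X_2$ | $[v,-k_P,-k_2]$ |
| $i=2,\ 1\in A$ | $X_1X_2$ | $[v,-k_2,0]$ |
| $i=2,\ 1\in B$ | $-X_2X_1$ | $[v,-k_P,-k_1]$ |
| $i=1,\ 2\in A$ | $-X_2X_1$ | $[v,-k_1,0]$ |

A holomorphic two-form on $\mathbb C^2$ is closed. By Stokes' theorem we may therefore replace

$$[v,-k_P,-k_j]+[v,-k_j,0]\quad\text{by}\quad[v,-k_P,0]+[-k_P,-k_j,0].$$

On $[v,-k_P,0]$ the operators combine to $[X_1,X_2]=[12]X_P$, where $e_P=e_1e_2$. This gives $[12]$ times the terms of $\mathcal T_{n-1}$ with $i=P$.

The triangles $[-k_P,-k_j,0]$ do not depend on $A',B',N$. Summing over these sets, the integrand on each becomes the symbol of $W$ times

$$\big(K^{-1}V'K\big)_{\{3,\dots,n\}}(q'+k_P),\qquad V'=D\wedge X_\phi D,\qquad \phi=\sum_{N\ni n}t(N)e_N .\tag{13}$$

Here and below $\tau_1=\tau_2=0$. It remains to show that (13) vanishes.

We have $\phi=H_ne_n$, so $L(z_n)\phi=0$ by (7). That is, $\phi$ is an eigenfunction of the recursion operator with eigenvalue $z_n$. The components of $L(z_n)$ are derivations of the Poisson bracket, so they commute with $X_\phi$.

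Substitute $D=(L(z_n)-L(z_1))/z_{1n}$ twice in $V'$. The term

$$L(z_n)\wedge X_\phi L(z_n)=X_\phi\,L(z_n)\wedge L(z_n)$$

is zero by Lemma 3. Every other term has a component of $L(z_1)$ at its left or right end. After conjugation by $K$, that factor becomes a component of $L_0(z_1)$, whose symbol is $l-z_1q$.

Take an incoming momentum with $l=z_1q$. The outgoing momentum differs from it by $p_3+\dots+p_n=-(k_P,z_1k_P)$, so it satisfies the same relation. Hence the symbol (13) vanishes at $l=z_1q$. It does not depend on $l$, so it vanishes identically. ∎

## 6. Proof of Theorem 2

The sum is invariant under $SL_2$ acting on the $\lambda$'s, and is homogeneous under the little-group scaling of each leg. So we may take $\lambda_P=(0,1)$ and $\lambda_j=(1,z_j)$ for $j\in I$. Then $\langle Pj\rangle=1$, $k_I=0$ and $\tilde\lambda_P=-\sum z_jk_j$. Define

$$h_M(z)=\sum_{T\text{ tree on }M}\ \prod_{ij\in T}\frac{[ij]}{z_{ij}}\prod_{j\in M}(z_j-z)^{\deg_Tj-2},\qquad r_M(z)=\sum_{j\in M}(z_j-z)k_j .$$

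At $z=z_b$ we have $h(P,M,b)=h_M$, $\langle P|p_M|b]=-k_M\wedge k_N$ and $\langle b|p_M|P]=r_M\wedge r_N$. We must therefore show that $\sum_b\sigma_b=0$, where

$$\sigma_b=-\sum_{\{M,N\}}(k_M\wedge k_N)^3\,(r_M\wedge r_N)\,h_Mh_N\Big|_{z=z_b}.$$

We will exhibit the $\sigma_b$ as the residues of a rational function of $z$.

**Step 1: a family of area-preserving maps.** In this section only, let $e_j=\tau_j\exp(k_j\wedge u)$. Then $\{e_b,e_M\}=(k_b\wedge k_M)e_be_M$ and $\{e_b,u\}=-k_be_b$. Put

$$f=(f_1,f_2)=u+\sum_{\emptyset\ne M\subset I}r_M(z)\,h_M(z)\,e_M .$$

Since $h_M=O(z^{-2})$, we have $f=u+O(1/z)$ at infinity.

Let $f^b$ be the value at $z_b$ of $f|_{\tau_b=0}$. The poles of $f$ are simple, and

$$\operatorname*{res}_{z=z_b}f=\{e_b,f^b\}.\tag{14}$$

Indeed, for $M=\{b\}$ the coefficient is $k_b/(z_b-z)$, with residue $-k_b$. For larger $M$, a pole occurs only when $b$ is a leaf. Attaching $b$ to $j$ multiplies the weight of a tree by $[bj](z_j-z)/\big(z_{bj}(z_b-z)\big)$, which has residue $[bj]$. Summing over $j$ gives (14).

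By (14), $\tau_b^2=0$ and the Jacobi identity, $\{f_1,f_2\}$ has at most simple poles, with residues $\{e_b,\{f_1^b,f_2^b\}\}$. It tends to $1$ at infinity. Induction on the number of legs now gives $\{f_1,f_2\}=1$. This step does not use $k_I=0$.

**Step 2: a Wess–Zumino functional.** Write

$$\begin{pmatrix}\alpha&\beta\\ \gamma&\eta\end{pmatrix}=\begin{pmatrix}D_1f_1&D_2f_1\\ D_1f_2&D_2f_2\end{pmatrix},\qquad \alpha\eta-\beta\gamma=1 .$$

For $g$ in the algebra generated by the $e_j$, let $\int g$ denote the coefficient of $e_I$. Since $k_I=0$, we have $\int\{g,g'\}=0$. Hence $\int g\{g',g''\}$ is totally antisymmetric. Define

$$\Phi(z)=\int\log\alpha\;\{\beta,\gamma\}.$$

The logarithm is a finite series because $\alpha-1$ is nilpotent. So $\Phi$ is rational in $z$ and is $O(z^{-3})$ at infinity. Its residues therefore sum to zero.

**Step 3: the residues.** Since $\tau_b^2=0$, the residue of $\Phi$ at $z_b$ is its first variation at $f^b$ in the direction (14). By antisymmetry, the first variation is

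$$\int\alpha^{-1}\big(\dot\alpha\{\beta,\gamma\}+\dot\beta\{\gamma,\alpha\}+\dot\gamma\{\alpha,\beta\}\big).\tag{15}$$

Write $e=e_b$ and $e_{AB}=D_AD_Be$, and evaluate $\alpha,\beta,\gamma,\eta$ on $f^b$. Differentiating (14) in $u$ gives

$$\begin{aligned}\dot\alpha&=\{e,\alpha\}+e_{11}\beta-e_{12}\alpha,\\ \dot\beta&=\{e,\beta\}+e_{12}\beta-e_{22}\alpha,\\ \dot\gamma&=\{e,\gamma\}+e_{11}\eta-e_{12}\gamma .\end{aligned}$$

The bracket terms together contribute $\int\{e,\log\alpha\,\{\beta,\gamma\}\}=0$. The relation $\alpha\eta-\beta\gamma=1$ implies

$$\beta\{\beta,\gamma\}+\eta\{\alpha,\beta\}=\alpha\{\beta,\eta\},\qquad \{\alpha,\beta\gamma\}=\alpha\{\alpha,\eta\}.$$

So (15) equals

$$\int\Big(e_{22}\{\alpha,\gamma\}-e_{12}\big(\{\alpha,\eta\}+\{\beta,\gamma\}\big)+e_{11}\{\beta,\eta\}\Big)=\int e_b\,\big\{(k_b\cdot D)f^b_1,\ (k_b\cdot D)f^b_2\big\}.$$

Now $(k_b\cdot D)e_M=(k_M\wedge k_b)e_M$. The last expression is therefore the sum, over ordered partitions $(M,N)$ of $I\setminus\{b\}$, of

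$$(k_M\wedge k_b)(k_N\wedge k_b)(k_M\wedge k_N)\;r_M^{(1)}r_N^{(2)}\,h_Mh_N .$$

Since $k_b=-k_M-k_N$, the first three factors multiply to $-(k_M\wedge k_N)^3$. Combining $(M,N)$ with $(N,M)$ gives $\operatorname{res}_{z_b}\Phi=\sigma_b$. Hence $\sum_b\sigma_b=0$. ∎

## 7. Residues of the BDPR expression

**Proposition 8.** For $n\ge5$, $\mathrm{Res}_{ij}\mathcal B_n=[ij]\,\mathcal B_{n-1}$.

*Proof.* By symmetry take the pair $1,2$. There is no pole if $\{a,b\}=\{1,2\}$, or if one of $1,2$ lies in $M$ and the other in $N$.

Suppose both lie in the same set. Contracting the edge $12$ gives $\deg P-2=(\deg1-2)+(\deg2-2)$. So these terms yield $[12]$ times the terms of $\mathcal B_{n-1}$ with $P\in M\cup N$.

The summand is symmetric in $a,b$, so in the remaining terms we may take $a\in\{1,2\}$ and $b\ge3$. If the other member of the pair forms a singleton block, $Q^3$ cancels the pole. Otherwise, deleting that member leaves a partition $\{M,N\}$ of $\{3,\dots,n\}\setminus\{b\}$ into nonempty sets. Fix $b$ and this partition, and put

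$$v_M=\frac1{z_{Pb}}\sum_{j\in M}z_{jb}k_j,\qquad x=k_1\wedge v_M,\qquad y=k_2\wedge v_M,\qquad c=[12].$$

Define $v_N$ in the same way. Momentum conservation gives $v_N=-v_M-k_1-k_2$.

A pole of $h(1,M\cup\{2\},b)$ arises only when $2$ is a leaf. Summing over its neighbour gives

$$\mathrm{Res}_{12}\,h(1,M\cup\{2\},b)=(k_2\wedge v_M)\,h(P,M,b).$$

The other three cases follow by exchanging $M\leftrightarrow N$ or $1\leftrightarrow2$, noting that $\mathrm{Res}_{21}=-\mathrm{Res}_{12}$.

In the table, the residue of the product of the two half-soft functions is given in units of $h(P,M,b)h(P,N,b)$. The value of $Q$ is given in units of $z_{Pb}\langle P|p_M|b]$.

| Term | Residue | $Q$ |
|---|---|---|
| $a=1$, $2$ joins $M$ | $y$ | $x+c$ |
| $a=1$, $2$ joins $N$ | $c-y$ | $x$ |
| $a=2$, $1$ joins $M$ | $-x$ | $y-c$ |
| $a=2$, $1$ joins $N$ | $x+c$ | $y$ |

The four contributions add up to

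$$y(x+c)^3+(c-y)x^3-x(y-c)^3+(x+c)y^3=c\,(x+y)^3+c^3(x+y).$$

Now $z_{Pb}(x+y)=\langle b|p_M|P]$. So the term $c(x+y)^3$ gives $[12]$ times the terms of $\mathcal B_{n-1}$ with $P\in\{a,b\}$. Summed over $b$ and $\{M,N\}$, the term $c^3(x+y)$ gives $[12]^3/120$ times the sum in Theorem 2, which is zero. ∎

## 8. Proof of Theorem 1

We prove $\mathcal T_n=\mathcal B_n$ on $\mathcal K_n$ by induction on $n$. Since $\mathcal B_n$ is symmetric, this also shows that the choice of distinguished leg in $\mathcal T_n$ does not matter.

**Four points.** This case is the known amplitude [1, (17)]:

$$\mathcal B_4=-\frac1{120}\Big(\frac{[12][34]}{\langle12\rangle\langle34\rangle}\Big)^2\big(s_{12}^2+s_{23}^2+s_{13}^2\big).$$

We also verify it directly from (12), which checks the normalisation. By translation and scaling we may take $z_4=0$ and

$$(z_1,z_2,z_3)=([23],[31],[12])=:(\alpha,\beta,\gamma).$$

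Then $\mathcal B_4=-\frac1{120}\sum_{\rm cyc}\alpha^2(\beta-\gamma)^2$.

In (12) substitute $q+k_B+k_i=x_2k_i-x_0k_A$, and use $\int_\Delta x_0^ax_1^bx_2^c\,dx=a!\,b!\,c!/(a+b+c+2)!$. The terms with $|N|=2$ give $\frac1{180}\sum_{\rm cyc}\alpha^4$. The terms with $N=\{4\}$ give $\Sigma/5040$, where, with $x=\beta-\alpha$ and $y=\gamma-\alpha$,

$$\Sigma=\sum_{\rm cyc}\frac{(\gamma-\beta)^4\big(2\alpha^2+10\alpha(\beta+\gamma)-4\beta\gamma\big)-\gamma^3J(\beta,x,y)-\beta^3J(\gamma,y,x)}{xy},$$

$$J(\beta,x,y)=x(12x^2+8xy+4y^2)+\beta(6x^2+8xy+6y^2).$$

The function $\Sigma$ is symmetric and has at most simple poles on the diagonals, so it is a symmetric quartic polynomial. Such a polynomial is determined by its values at $(1,0,-1)$, $(0,1,2)$, $(0,1,-2)$ and $(1,-1,2)$. These values are $-140$, $-812$, $-812$ and $-1596$. Hence

$$\Sigma=-42\sum_{\rm cyc}\alpha^2(\beta-\gamma)^2-28\sum_{\rm cyc}\alpha^4,$$

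and $\mathcal T_4=\mathcal B_4$.

**Induction step.** The argument uses the same degree count as the all-line shifts of [11]. Let $n\ge5$. Fix $k_1,\dots,k_n$ with sum zero such that $k_i\wedge k_j\neq0$ and $k_m\wedge(k_i+k_j)\ne0$ for all distinct $i,j,m$. Consider the vector space

$$\mathcal Z=\Big\{z\in\mathbb C^n:\ \sum z_ik_i=0\Big\}.$$

The linear forms $z_{ij}$, $i<j$, are nonzero and pairwise non-proportional on $\mathcal Z$. To see this, note that a nonzero linear form vanishing on $\mathcal Z$ has coefficients $(\zeta\wedge k_m)_m$ for some $\zeta\ne0$. At most one of these coefficients is zero. A relation $z_{ij}=c\,z_{i'j'}$ would therefore force $n=5$, disjoint pairs, and $\zeta$ parallel to the remaining $k_m$. It would then give $k_m\wedge(k_i+k_j)=0$, which we have excluded.

So $\mathcal T_n-\mathcal B_n$ is a rational function on $\mathcal Z$ with at most simple poles along the distinct hyperplanes $z_{ij}=0$, and with no other poles. At a generic point of such a hyperplane, Propositions 7 and 8 give

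$$\mathrm{Res}_{ij}(\mathcal T_n-\mathcal B_n)=[ij]\,(\mathcal T_{n-1}-\mathcal B_{n-1}),$$

which is zero by induction. Thus $\mathcal T_n-\mathcal B_n$ is a polynomial on $\mathcal Z$. It is homogeneous of negative degree $2-n$, so it vanishes.

Our conditions on the $k_i$ define a dense open subset of $\mathcal K_n$, so the identity holds on all of $\mathcal K_n$. With Proposition 6, this proves Theorem 1. ∎
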